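# Annular Steady States of the PDE Model for Janus Particle Swarming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a nonlocal advection-diffusion PDE for Janus particles with vision-controlled motility show cohesive groups with a dense rim. This paper proves that annular steady states exist and finds their size and limiting shape. We treat the nominal vision half-angle $\pi/2$ in a circular arena, and regularize neither the perception weight nor the activation threshold $P^*$. At every swimming speed, weak translational noise admits a group of mass $N$ with limiting radius between $N/2P^*$ and $R=\pi N/4P^*$, whenever the arena radius exceeds $R$. Its density is never radially decreasing. If the persistence length is then made large, the density converges to $N/(2\pi R\sqrt{R^2-|x|^2})$, the charge distribution of a conducting disc. At the nominal threshold, these conclusions hold for every rotationally symmetric steady state.

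## I. Introduction

Many swarms are modeled by pairwise alignment, attraction and repulsion [1,2]. When the forces derive from a potential, equilibria of the continuum model are critical points of an energy, and their profiles can often be computed [2,3]. Much less is known when particles respond to each other only by starting and stopping.

Lavergne *et al.* [4] realized such a system with light-activated Janus particles. Each particle sums the inverse distances to the peers in its vision cone and swims forward when the sum exceeds a threshold. This rule alone produces cohesive groups.

Smith, Stouffer, McCalla and Zosso [5] proposed a PDE for the experiment. Their simulations revealed that the groups are annular, with inactive, outward-looking particles gathered at the rim. The evidence in [5] is numerical. It does not establish that such steady states exist, and it gives no formula for their radius or profile.

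The closest analytical work that we know is by Fischer, Schmid and Speck [6]. They treat isotropic quorum sensing by a two-moment closure and fix the cluster radius by a threshold condition at the rim. Misaligned vision is studied in [7], and accumulation at a prescribed activity step in [8]. Mean-field limits with sharp vision cones are proved in [9] for a velocity that depends linearly on the density. We know of no rigorous result on the steady states of the PDE in [5].

In the present study we prove existence, cohesion and annular structure for this PDE, with no moment closure. The main observation is that a particle looking along the rim perceives exactly half the Coulomb potential of the swarm. We show that this potential is at least $2P^*$ throughout the group, and that it tends to $2P^*$ as the persistence length grows. The group therefore behaves like a charged conductor, although the dynamics has no evident energy.

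## II. Methods

### A. Advection-diffusion PDE

The model of [5] with vision half-angle $\alpha=\pi/2$ is

$$
\rho_t=D_x\Delta\rho-\nabla\cdot(Sv_0\hat\theta\rho)+D_\theta\rho_{\theta\theta},\qquad S=\mathbf 1\{V>P^*\},\qquad V=\int_{(y-x)\cdot\hat\theta>0}\frac{\bar\rho(y)}{|y-x|}\,dy, \tag{1}
$$

where $\hat\theta=(\cos\theta,\sin\theta)$ and $\bar\rho=\int\rho\,d\theta$ has mass $N$. We pose it in a disc of radius $R_0$ with no flux through the wall.

The reference threshold $P^c=N/R_0$ is the perception at the center of the uniformly filled arena. (With the weight $1/2\pi d$ in place of $1/d$, it becomes the value $\alpha N/\pi^2R_0$ quoted in [5].) The nominal choice in [5] is $P^*=P^c$.

We measure length in units of $R=\pi N/4P^*$, time in units of $1/D_\theta$, and mass in units of $N$. The parameters become

$$
P=\frac\pi4,\qquad \ell=\frac{v_0}{D_\theta R},\qquad \varepsilon=\frac{D_x}{D_\theta R^2},\qquad L=\frac{R_0}{R}=\frac4\pi\frac{P^*}{P^c}.
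$$

A state is *radial* if it is invariant under joint rotations of position and orientation. It is then a probability density $f$ in the particle's own coordinates

$$
z=(s,p)=(x\cdot\hat\theta,\;x\cdot\hat\theta^\perp)=(r\cos\psi,\;r\sin\psi)\in B_L .
$$

A particle looks outward when $s>0$ and inward when $s<0$. Let $n(r)$ be the angular mean of $f$ and let $\mu=n\,dz$. The perception and the Coulomb potential are

$$
V(z)=\int_{y_1>s}\frac{\mu(dy)}{|y-z|},\qquad U(r)=\int\frac{\mu(dy)}{|y-z|}.
$$

A radial steady state is a probability density $f\in H^1(B_L)$ such that, with $S=\mathbf 1\{V>P\}$,

$$
\int\big(\varepsilon\nabla f\cdot\nabla\varphi+f_\psi\varphi_\psi-\ell Sf\varphi_s\big)\,dz=0\qquad\text{for all }\varphi\in H^1(B_L). \tag{2}
$$

Write $\mathcal L_S\varphi=\varphi_{\psi\psi}+\ell S\varphi_s$. For $\varphi\in C^2$, integration by parts gives

$$
\int f\,(\mathcal L_S\varphi+\varepsilon\Delta\varphi)\,dz=\varepsilon\oint_{r=L}f\varphi_r . \tag{3}
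$$

Radial test functions in (2) give

$$
\varepsilon n'=\frac{\ell}{2\pi}\int Sf\cos\psi\,d\psi,\qquad\text{so that}\qquad |n'|\le \frac{\ell}{\varepsilon}\,n. \tag{4}
$$

Below, $c$ and $C$ denote positive constants. They may depend on $\ell$, $L$ and fixed geometric choices, but not on $\varepsilon$ or on the small lengths $h$ and $\tau$.

### B. Perception of a radial density

Let $V^\tau$ be the perception computed with the weight $1/\max(|y-z|,\tau)$, and put $W^\tau(r)=\int_{|y-z|<\tau}\mu(dy)/|y-z|$. Then $V^\tau\le V\le V^\tau+W^\tau$.

**Lemma 1.** *Let $\mu$ be a radial probability measure on $\bar B_L$ with no atom at the origin, and let $r>0$.*

*(a) $V(r,\psi)$ is even in $\psi$ and nondecreasing in $|\psi|\le\pi$, and $V(r,\pi/2)=U(r)/2$. If $U(r)\ge2P$ and $\mu(\bar B_r)>0$, then $V(r,\psi)>P$ for $|\psi|>\pi/2$.*

*(b) $V(r,\psi)\ge\frac12\int_{|y|>r}\mu(dy)/|y|$.*

*(c) If $\mu$ is supported in $\bar B_b$, then for $r\ge b$ we have $V(r,\pi)=U(r)>1/r$, and $U$ is strictly decreasing there.*

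*(d) If $U\ge2P$ almost everywhere on an interval of radii, then $U\ge 2P$ on its closure.*

*(e) $V^\tau$ is continuous and $V$ is lower semicontinuous. If $\mu_k\to\mu$ weakly, then $V_k^\tau\to V^\tau$ uniformly on $\bar B_L$, and each compact subset of $\{V>P\}$ lies in $\{V_k>P\}$ for large $k$.*

*Proof.* In polar coordinates centered at the particle, $V=\int_{\psi-\pi/2}^{\psi+\pi/2}X\,d\beta$ and $U=\int_0^{2\pi}X\,d\beta$. Here $X$ is the integral of the density along the ray at angle $\beta$ from the outward direction. For a uniform circle of radius $t$ and unit mass,

$$
X=\frac{m}{2\pi\sqrt{t^2-r^2\sin^2\beta}},
$$

where $m$ is the number of times the ray crosses the circle.

If $t>r$, then $m=1$, so $X$ is $\pi$-periodic and at least $1/2\pi t$. The circle contributes half its potential to $V$, whatever $\psi$ is. If $t\le r$, then $X$ vanishes for $\cos\beta>0$, is symmetric about $\beta=\pi$, and is positive near $\pi$. Integrating over $t$ proves (a) and (b).

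The potential of the circle is

$$
\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{d\beta}{\sqrt{\max(r,t)^2-\min(r,t)^2\sin^2\beta}}, \tag{5}
$$

which gives (c).

The mean of $1/|z-y|$ over $z$ in a disc centered at $z_0$ is at most $C/|z_0-y|$. By dominated convergence, every point where $U$ is finite is a Lebesgue point of $U$. This gives (d).

Finally, $\mu$ gives no mass to any line. Hence $V_k^\tau(z_k)\to V^\tau(z)$ whenever $z_k\to z$. Since $V^\tau\uparrow V$ as $\tau\downarrow0$, (e) follows. ∎

When $\mu$ has a density, subtracting the integrals along the two edges of the cone gives

$$
V_\psi=2\int_0^{p}n\big(\sqrt{s^2+\xi^2}\big)\,d\xi,\qquad 0<\psi<\pi. \tag{6}
$$

We also use the classical charge distribution of a conducting disc [10],

$$
\omega_b=\frac{\mathbf 1\{r<b\}}{2\pi b\sqrt{b^2-r^2}}\,dz .
$$

It has mass one, and its integral along every chord is $1/2b$. Its potential therefore equals $\pi/2b$ on $\bar B_b$.

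### C. Construction of solutions

If $L\le4/\pi$, a *solution* means a radial steady state, and we set $\Lambda=L$.

If $L>4/\pi$, we set $\Lambda=1.2$ and temporarily override the rule $S=\mathbf 1\{V>P\}$ in two places:

$$
S=1\ \text{ on }\{1.1\le r\le1.2,\ |\psi-\pi|\le\tfrac14\},\qquad S=0\ \text{ on }\{r\ge1.1,\ s>0\}. \tag{7}
$$

A *solution* then means a probability density satisfying (2) with this $S$. By (4), its density $n$ is nonincreasing for $r\ge1.1$. We will prove that (7) changes nothing when $\varepsilon$ is small.

**Lemma 2.** *A solution exists for all $\ell,\varepsilon,L>0$. Every solution is even in $\psi$.*

*Proof.* For a given measurable $S$ with values in $[0,1]$, the linear problem (2) has exactly one solution of mass one, and it is positive. This is standard (compare [11]), and we recall the argument.

Constants solve the adjoint problem, so the Fredholm alternative gives a nonzero solution $f$. Test with $\varphi\min(f_+/\tau,1)$, where $\varphi\ge0$ is smooth, and let $\tau\to0$. The left side of (2), evaluated at $f_+$, is then nonpositive. It vanishes for constant $\varphi$, and hence for all $\varphi$. By Harnack's inequality [12, Thm. 8.20], $f_+$ is zero or everywhere positive. Every nonzero solution thus has a strict sign, so the solution space is a line. Uniqueness also gives evenness when $S$ is even.

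Testing with $f$ gives $\|\nabla f\|_2\le(\ell/\varepsilon)\|f\|_2$. With $\|f\|_1=1$, interpolation bounds $f$ in $H^1$. By uniqueness, $f$ depends continuously in $L^2$ on $S$ under almost everywhere convergence.

Let $\mathcal K$ be the set of Lipschitz radial probability densities with $|n'|\le(\ell/\varepsilon)n$. It is convex and compact in $C[0,L]$, and its members are positive. By (6), $\{V=P\}$ meets each circle in at most two points. Hence $n\mapsto S$ is continuous on $\mathcal K$ for almost everywhere convergence. By (4), the angular mean of the resulting $f$ lies in $\mathcal K$. Schauder's theorem gives a fixed point. ∎

### D. Weak-noise limits

Fix $\ell$ and take solutions $f_k$ with $\varepsilon_k\to0$. Along a subsequence, $f_k\to f$ and $S_kf_k\to g$ weakly as measures on $\bar B_L$. Here $g=\sigma f$ with $0\le\sigma\le1$. We call $(f,g)$ a *weak-noise limit*, and we write $\mu,V,U$ for the quantities associated with $f$.

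**Lemma 3.** *Every weak-noise limit has the following properties.*

*(a) $\int\mathcal L_\sigma\varphi\,df\le0$ if $\varphi\in C^2$ and $\varphi_r\le0$ on the wall. Equality holds if $\varphi_r=0$ there.*

*(b) $(f-g)(B_\tau)\le2P\tau$ for $\tau<1$, and $\mu$ has no atom at the origin.*

*(c) $g=f$ on $\{V>P\}\cap(\{s<0\}\cup\{r<1.1\})$.*

*Proof.* Part (a) is the limit of (3).

If $V_k\le P$ at some point of radius $r<\tau$, Lemma 1(b) gives $\mu_k(r<|y|<\tau)\le2P\tau$. Taking the infimum of such $r$ bounds the inactive mass in $B_\tau$ by $2P\tau$. Next use (a) with $\varphi=\tau\chi(z/\tau)$, where $\chi\in C_c^\infty$ and $\chi_s(0)=1$. Letting $\tau\to0$ gives $g(\{0\})=0$, which completes (b).

Part (c) follows from Lemma 1(e). ∎

Weak convergence does not bound $V_k$ from above, because a thin ring of small mass can be strongly perceived. The next lemma shows that such rings cannot affect the limit.

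For $r\ge\delta>0$, (4) gives $n_k\le C/\varepsilon_k$, and (5) is at most $C\log(C/|r-t|)$. Splitting the integral at $|r-t|=\varepsilon_k^3$, we obtain for $\tau\le\delta/2$

$$
W_k^\tau(r)\le C\log(1/\varepsilon_k)\,\mu_k\big(\big||y|-r\big|<\tau\big)+C\varepsilon_k. \tag{8}
$$

**Lemma 4.** *(a) Suppose that $U<2P$ on a subset of positive measure of $(t_0,t_1)\subset(0,L)$. Then for large $k$ there is an interval in $(t_0,t_1)$, of length $h\sim\varepsilon_k^{1/4}$, on which $U_k<2P$.*

*(b) The measure $g$ vanishes on every open subset of $\{s>0,\ r<L\}$ on which $V$ is continuous and less than $P$.*

*Proof.* Divide $[\delta,L]$ into intervals $I$ of equal length $h\sim\varepsilon_k^{1/4}$. Separate the mass within distance $2h$ of the particle from the rest. The triangle inequality gives

$$
\sup_I W_k^\tau\le\sup_IW_k^{2h}+\tfrac32\inf_IW_k^{2\tau}.
$$

We have $\int W_k^{2\tau}dz\le4\pi\tau$. Together with (8), this yields

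$$
\sum_Ih\sup_IW_k^\tau\le\frac{3\tau}{\delta}+Ch\log(1/\varepsilon_k)+C\varepsilon_k .
$$

Fix $\eta>0$ and call $I$ *bad* if $\sup_IW_k^\tau\ge\eta$. For large $k$, the bad intervals have total length at most $C\tau$.

Suppose that $V\le P-2\eta$ on a set $E\subset\{r>\delta\}$. By Lemma 1(e), $V_k^\tau\le P-\eta$ within distance $h$ of $E$ for large $k$. So $V_k<P$ there, except over bad intervals.

For (a), take $E=E_0\times\{\psi=\pi/2\}$. Here $E_0$ has positive measure, is compactly contained in $(t_0,t_1)$, and satisfies $U\le2P-4\eta$ for some $\eta$. Choose $\tau$ with $C\tau<|E_0|$. Some interval meeting $E_0$ is then not bad.

For (b), let $E$ be a compact subset of the open set. Choose $\Phi(r)$ vanishing near $0$, with $0\le\Phi'\le1$ and $|\Phi''|\le C/h$. Require $\Phi'=1$ on the bad intervals that meet the radii of $E$, and $\Phi'=0$ at distance more than $h$ from them. Then $\Phi\le C\tau$. The function $\varphi=\Phi\cos\psi$ satisfies $\varphi_s\ge\Phi'\cos^2\psi$, so (3) gives

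$$
\ell\int S_kf_k\,\Phi'\cos^2\psi\,dz\le C\tau+C\varepsilon_k/h .
$$

Hence $\limsup_k\int_ES_kf_k\le C\tau$, and $\tau$ is arbitrary. ∎

### E. An escape estimate

Rotational diffusion eventually turns a particle into any direction in which it can swim. We express this by a Hopf-type barrier.

Fix an angle $\psi_0$ with $\cos\psi_0\ne0$. Choose a smooth periodic $\gamma\le0$ whose only critical points are a maximum at $\psi_0$ and a minimum at $\psi_0+\pi$, with

$$
\gamma''(\psi_0)=0,\qquad\gamma''(\psi_0+\pi)>\ell .
$$

The supremum of $|\gamma|$ can be made as small as we wish. Put $u=\pm r+\gamma(\psi)+\text{const}$, with the sign of $\cos\psi_0$.

Consider an annulus away from the origin and any $\sigma$ with values in $[0,1]$ that equals $1$ on a fixed sector around $\psi_0$. Then $\mathcal L_\sigma u\ge c$ near both critical angles, and $u_\psi^2\ge c$ elsewhere. So for large $\lambda$,

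$$
\lambda u_\psi^2+\mathcal L_\sigma u\ge c,\qquad\text{and hence}\qquad\mathcal L_\sigma e^{\lambda u}\ge c. \tag{9}
$$

**Lemma 5.** *Fix $0<t_0<t_1<\Lambda$ and $\eta>0$. Suppose that a solution has $S=1$ on $\{t_0\le r\le\Lambda,\ |\psi-\pi|\le\eta\}$. Suppose also that $S=0$ on $\{t\le r\le t+h,\ s>0\}$, where $[t,t+h]\subset[t_0,t_1]$. Then*

$$
\mu(r>t+h)\le C\varepsilon h^{-2}\,\mu(r>t).
$$

*Proof.* Take $\psi_0=\pi$ and $\varphi_0=e^{\lambda u}$. Let $\zeta(r)$ increase from $0$ to $1$ on $[t,t+h]$, with $|\zeta'|\le C/h$ and $|\zeta''|\le C/h^2$.

First let $\Lambda=L$. The function $\zeta\varphi_0$ decreases in $r$ at the wall, so (3) and (9) give

$$
c\,\mu(r>t+h)\le-\ell\int Sf\zeta'\varphi_0\cos\psi\,dz+C\varepsilon h^{-2}\mu(r>t).
$$

We have $S\cos\psi\le0$ wherever $\zeta'\neq0$. The first term on the right is therefore at most

$$
-C\ell\int Sf\zeta'\cos\psi\,dz=C\varepsilon\int f\Delta\zeta\,dz\le C\varepsilon h^{-2}\mu(r>t),
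$$

where the equality is (3) with $\varphi=\zeta$.

If $\Lambda<L$, we may assume $t_1\ge1.1$. Put $t_2=(t_1+\Lambda)/2$, and multiply the test function by a fixed cutoff decreasing from $1$ to $0$ on $[t_2,\Lambda]$. By (7), the new drift term is nonnegative and can be dropped. The argument then bounds $\mu(t+h<r<t_2)$. Since $n$ is nonincreasing beyond $1.1$, we also have $\mu(r\ge t_2)\le C\mu(t_1<r<t_2)$. ∎

## III. Results

We first prove cohesion and annular structure at an arbitrary persistence length. We then compute the profile for large persistence length, and finally discuss other thresholds.

Until Sec. III C we assume $L>1$, that is, $P^*>\frac\pi4P^c$. A *group* is a solution that is a steady state of the original equation (1). For $P^*\le P^c$, **every** radial steady state is a group. For $P^*>P^c$, the groups are the radial steady states whose own activation satisfies (7).

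### A. Annular structure for $\alpha=\pi/2$

#### 1. Group cohesion

**Theorem 1.** *Fix $\ell>0$ and $L>1$. For all sufficiently small $\varepsilon$, groups exist. For each $t>1$ there is $c>0$ such that, for small $\varepsilon$, every group satisfies*

$$
\mu(r>t)\le e^{-c/\sqrt\varepsilon}.
$$

*In every weak-noise limit, all inward-looking particles are active, and the support of $\mu$ is a disc $\bar B_b$ with*

$$
\frac2\pi<b\le1,\qquad U\ge2P\ \text{ on }\bar B_b,\qquad U(b)=2P.
$$

*Proof.* Take a weak-noise limit of solutions. Let $a$ and $b$ be the smallest and largest radii in the support of $\mu$. By Lemma 3(b), $b>0$.

*Step 1: the outer edge.* If (7) is in force, Lemma 5 with $t=1.1$ and arbitrarily small fixed $h$ gives $b\le1.1$. In both cases, $b\le\Lambda\le1/P$. By Lemma 1(c), $V(r,\pi)>P$ on $[b,\Lambda]$.

*Step 2: $U\ge2P$ on $[a,b]$.* If $a=b$, then $U(b)=\infty$, so assume $a<b$. Let $r_1$ be the infimum of those $t\in(a,b]$ for which $V(\cdot,\pi)>P$ on $[t,\Lambda]$. Lower semicontinuity gives $r_1<b$.

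Take $r_1<t_0<t_1<b$. By Lemma 1(e), for large $k$ a fixed sector around $\psi=\pi$ is active over $[t_0,\Lambda]$. Suppose that $U<2P$ on a subset of positive measure of $(t_0,t_1)$. Lemmas 4(a) and 1(a) give an interval of length $h\sim\varepsilon_k^{1/4}$ on which no outward-looking particle is active. Lemma 5 then gives $\mu_k(r>t_1)\le C\varepsilon_k^{1/2}$, contradicting $t_1<b$.

By Lemma 1(d), $U\ge2P$ on $[r_1,b]$. If $r_1>a$, Lemma 1(a) gives $V(r_1,\pi)>P$. This inequality persists near $r_1$, contrary to the definition of $r_1$. Hence $r_1=a$.

*Step 3: there are no holes.* Step 2 and Lemmas 1(a) and 3(c) give $g=f$ on $\{s<0\}$. Suppose that an annulus $0<t<r<t'<b$ has no mass. Let $\zeta$ increase from $0$ to $1$ across it, and use $\zeta e^{\lambda u}$ with $\psi_0=\pi$ in Lemma 3(a). By (9), $\mu(r\ge t')=0$, a contradiction. Thus $a=0$ and the support is $\bar B_b$.

*Step 4: the upper bound on $b$.* By symmetry of the Coulomb kernel,

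$$
2P\le\int U\,d\omega_b=\frac{\pi}{2b}.
$$

So $b\le1<L$. The limit does not touch the wall, and Lemma 3(a) holds with equality for every $\varphi\in C^2$.

*Step 5: the edge condition.* Suppose that $U(b)>2P$. Then $V>P$ near $(b,\pi/2)$. So there are $\psi_0\in(0,\pi/2)$ and $\eta\in(0,b)$ with $\sigma=1$ on $\{|r-b|\le\eta,\ |\psi-\psi_0|\le\eta\}$.

Take $u=r-b+\eta+\gamma(\psi)$ with $-\eta/2\le\gamma\le0$, and take $m\ge\max(3,\lambda+1)$. On the support of $f$ we have $u\le1$, and $u>0$ implies $r>b-\eta$. Where $u>0$, (9) gives

$$
\mathcal L_\sigma u^m=mu^{m-2}\big[(m-1)u_\psi^2+u\,\mathcal L_\sigma u\big]\ge cmu^{m-1}>0 .
$$

Testing with $u_+^m$ shows that $f(u>0)=0$. But $u>0$ for $r>b-\eta/2$, a contradiction. Hence $U(b)=2P$. Lemma 1(c) now gives $b>1/2P=2/\pi$.

*Step 6: return to positive noise.* Fix $t\in(1,\Lambda)$. We claim that for small $\varepsilon$ every solution satisfies

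$$
U<2P\ \text{ on }[t,L],\qquad V>P\ \text{ on }\Big\{t\le r\le\Lambda,\ s\le-\frac{1+t}2\Big\}. \tag{10}
$$

By compactness, it suffices to check this along a convergent sequence with $\varepsilon_k\to0$.

In the limit, a particle in the second set sees the whole group, so $V=U>1/r\ge P$ there. Lemma 1(e) gives the second inequality.

Step 5 and Lemma 1(c) show that the limiting $U$ is less than $2P$ for $r>1$. Fix $t'\in(1,t)$. Lemmas 4(a) and 5 give $\mu_k(r>t')\le C\varepsilon_k^{1/2}$. By (8), $W_k^\tau\to0$ uniformly on $[t,L]$ for small fixed $\tau$. Lemma 1(e) now gives the first inequality.

When $L>4/\pi$, take $t=1.1$ in (10). It shows that the overrides (7) agree with the original rule. Every solution is therefore a group for small $\varepsilon$, and groups exist by Lemma 2.

Finally, by (10), Lemma 5 applies to every subinterval of $[t,t_1]$, for any fixed $t_1\in(t,\Lambda)$. With $h=\sqrt{2C\varepsilon}$, each application halves the remaining mass. Iteration gives $\mu(r>t_1)\le e^{-c/\sqrt\varepsilon}$, and $t_1>1$ is arbitrary. ∎

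#### 2. Annular structure

**Theorem 2.** *Fix $\ell>0$ and $L>1$. No weak-noise limit has a radially nonincreasing density. Consequently, there is $c>0$ such that, for small $\varepsilon$, every group satisfies $\|n-\tilde n\|_{L^1(B_L)}\ge c$ for all radially nonincreasing densities $\tilde n$.*

The density must therefore rise somewhere as one moves outward, before it falls to the dilute exterior. The rise does not disappear with the noise.

*Proof.* The second statement follows from the first by compactness and Lemma 3(b). Suppose that a limit has a nonincreasing density $n$. It is positive for $r<b$ and bounded away from the origin, so $V$ is continuous for $r>0$. We locate the radius at which particles first stop and derive two incompatible bounds on the inactive mass near it.

*Step 1: the stopping radius.* Write $n$ as a superposition of indicators of centered discs. In a disc of radius $T>r$, the ray at angle $|\beta|<\pi/2$ has length $\sqrt{T^2-r^2\sin^2\beta}-r\cos\beta$. This decreases in $r$ at rate at least $\cos\beta$. Hence

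$$
V(r,0)-V(r',0)\ge2(r'-r)\,n(r'+)\qquad(r<r').
$$

The same superposition gives $V(0+,0)\ge1/b>P$, while $V(b,0)=0$. So there is a unique $r_*\in(0,b)$ with $V(r_*,0)=P$.

By (6), $0<V(r,\psi)-V(r,0)\le C\psi^2$ for $r$ near $r_*$ and $\psi\ne0$. There are therefore $h_0,c_1>0$ such that

- $V>P$ for $0<r<r_*$, and also for $|r-r_*|\le h_0$, $|\psi|\ge\pi/8$;
- $V<P$ for $0<r-r_*\le h_0$, $\psi^2\le c_1(r-r_*)$.

By Lemma 4(b), $g=0$ on the latter set.

*Step 2: particles arrive there.* On the open set $\{V>P,\ r>0\}$, the measure $f$ solves $f_{\psi\psi}-\ell f_s=0$. The fields $\partial_s$ and $[\partial_s,\partial_\psi]=\partial_p$ span the plane, so $f$ is smooth there by Hörmander's theorem [13].

By Bony's maximum principle [14], a zero of this nonnegative solution propagates along the integral curves of $\pm\partial_\psi$ and $-\partial_s$ within that set. Since $n>0$, no circle inside $B_{r_*}$ can consist of zeros. Thus $f>0$ for $0<r<r_*$, and then also at $(r_*,\pm\pi/8)$.

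For $|\psi|\le\pi/8$ the equation is parabolic, with $r$ as time. The minimum principle gives

$$
f\ge c\quad\text{for }\ r_*-h_0\le r<r_*,\ \ |\psi|\le\pi/8. \tag{11}
$$

*Step 3: an upper bound.* Let $\bar g(r)$ be the angular mean of $g$. We claim that it is Lipschitz near $r_*$. Take a smooth $\chi(\psi)$ equal to $1$ for $|\psi|\le\pi/6$ and supported in $|\psi|<\pi/3$. The mean of $(1-\chi)g$ is smooth by Step 2.

For the remaining part, test with $\varphi=\Phi(r)\chi/\cos\psi$, where $\Phi$ is supported near $r_*$. We have $\varphi_s=\Phi'\chi+O(|\Phi|)$ and $\varphi_{\psi\psi}=O(|\Phi|)$. Since $n$ is bounded near $r_*$,

$$
\Big|\int\Phi'\chi\,dg\Big|\le C\int|\Phi|\,dr ,
$$

which proves the claim.

Now $n=\bar g$ for $r<r_*$, and $n$ is nonincreasing. For $r>r_*$ it follows that

$$
n(r)-\bar g(r)\le\bar g(r_*)-\bar g(r)\le C(r-r_*).
$$

The inactive measure $q=f-g$ therefore satisfies, for small $h$,

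$$
q(r\le r_*+2h)\le Ch^2. \tag{12}
$$

*Step 4: a lower bound.* Put $\kappa^2=c_1h$ and $w=(1-\psi^2/\kappa^2)_+^3$. Then $w''\ge-8\kappa^{-2}w$ and $w'\sin\psi\le0$. Let $\zeta$ increase from $0$ to $1$ on $[r_*-h,r_*]$, equal $1$ on $[r_*,r_*+h]$, and decrease to $0$ on $[r_*+h,r_*+2h]$. Take

$$
\varphi=\zeta(r)\,e^{\nu(r-r_*)}\,w(\psi),\qquad\nu=\frac{16}{\ell\kappa^2}.
$$

Since $\nu h$ is constant, the exponential lies between positive constants on the support of $\varphi$. By Step 1, $g$ vanishes on the part of this support where $r\ge r_*+h$. On the rest, $\cos\psi\ge1/2$ for small $h$, and

$$
\varphi_{\psi\psi}+\ell\varphi_s\ge\Big(\frac{\ell\nu}2-\frac8{\kappa^2}\Big)\varphi+\frac\ell2\zeta'e^{\nu(r-r_*)}w\ge c\,\zeta'w .
$$

Using (11),

$$
0=\int(\varphi_{\psi\psi}+\ell\varphi_s)\,dg+\int\varphi_{\psi\psi}\,dq\ \ge\ c\kappa-C\kappa^{-2}q(r\le r_*+2h).
$$

Thus $q(r\le r_*+2h)\ge ch^{3/2}$. This contradicts (12) as $h\to0$. ∎

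### B. Convergence to an explicit profile

**Theorem 3.** *Let $L>1$. For each $\ell$, let $(f_\ell,g_\ell)$ be any weak-noise limit. As $\ell\to\infty$,*

$$
f_\ell\rightharpoonup\frac{\mathbf 1\{s>0,\ r<1\}}{\pi\sqrt{1-r^2}}\,dz,\qquad b_\ell\to1,\qquad \ell\,g_\ell(\mathbb R^2)\to\frac12 .
$$

In the original units, the limiting state on $|x|<R$ is

$$
\boxed{\ \rho=\frac{N\,\mathbf 1\{x\cdot\hat\theta>0\}}{2\pi^2R\sqrt{R^2-|x|^2}},\qquad\bar\rho=\frac{N}{2\pi R\sqrt{R^2-|x|^2}},\qquad R=\frac{\pi N}{4P^*}.\ }
$$

The density increases from the center to the rim, where it diverges. Half of the mass lies in $|x|>\frac{\sqrt3}2R$. Orientations are uniform over the outward half-circle, and the active fraction is asymptotic to $D_\theta R/2v_0$.

The proof has three parts.

#### 1. Orientation

By Theorem 1, $f_\ell$ is supported in $\bar B_1$, and $\partial_\psi^2f_\ell=\ell\,\partial_sg_\ell$ in the plane. Testing with $s$ and with $r^2/2$ gives

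$$
\ell\,g_\ell(\mathbb R^2)=\int s\,df_\ell\le1,\qquad\int s\,dg_\ell=0. \tag{13}
$$

Along a subsequence, $f_\ell\to f$ and $\ell g_\ell\to j$ weakly. These finite nonnegative measures satisfy

$$
\partial_\psi^2f=\partial_sj,\qquad\int s\,dj=0 .
$$

Since $f_\ell=g_\ell$ on $\{s<0\}$, (13) shows that $f=0$ there. Hence $\partial_sj=0$ on $\{s<0\}$, and compact support forces $j=0$ on that set. The identity $\int s\,dj=0$ then confines $j$ to the line $s=0$. So $\partial_\psi^2f=0$ on $\{s>0\}$. Being even in $\psi$, the measure $f$ is uniform in $\psi$ there.

To exclude mass on the line $s=0$, test with $\tau^2\chi(s/\tau)$, where $\chi\in C_c^\infty(\mathbb R)$ and $\chi''(0)=1$. Letting $\tau\to0$ gives $\int_{s=0}p^2\,df=0$. Lemma 3(b) and (13) exclude an atom at the origin. Therefore

$$
f=2\cdot\mathbf 1\{s>0\}\,\mu, \tag{14}
$$

where $\mu$ is the angular average of $f$.

#### 2. Density

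Let $V$ and $U$ be associated with this $\mu$, and suppose that $U(r)>2P$ at some $r\in(0,1]$. By Lemma 1(a,e), a fixed neighborhood of $(r,\pi/2)$ lies in $\{V_\ell>P\}$ for large $\ell$. There $f_\ell=g_\ell$, whose total mass is at most $1/\ell$. Hence $f$ vanishes on that neighborhood, and (14) shows that the circle of radius $r$ is outside the support of $\mu$.

We conclude that $U\le2P=\pi/2$ holds $\mu$-almost everywhere. The potential of $\omega_1$ equals $\pi/2$ on $\bar B_1$, so

$$
\iint\frac{(\mu-\omega_1)(dy)\,(\mu-\omega_1)(dz)}{|y-z|}=\int U\,d\mu-\pi+\frac\pi2\le0 .
$$

The kernel $1/|y-z|$ is strictly positive definite on signed measures of finite energy [10, Ch. I]. Thus $\mu=\omega_1$. The limit is unique, so the whole family converges. Since $b_\ell\le1$, it also follows that $b_\ell\to1$.

#### 3. Activation

By (13) and (14),

$$
\ell\,g_\ell(\mathbb R^2)\to\int s\,df=\frac2\pi\int_0^1\frac{r^2\,dr}{\sqrt{1-r^2}}=\frac12 .
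$$

This completes the proof of Theorem 3. ∎

### C. Pattern formation for varying parameters

#### 1. Low thresholds

The constant $\pi/4$ in the condition $P^*>\frac\pi4P^c$ cannot be lowered. If $L<1$, then for large $\ell$ every weak-noise limit reaches the wall.

To see this, note that Steps 1–3 in the proof of Theorem 1 do not use $L>1$. If $b_\ell<L$ along a sequence $\ell\to\infty$, the proof of Theorem 3 applies unchanged. It produces the limit $\omega_1$, whose support does not fit in $\bar B_L$. This gives a precise threshold, at large persistence length, for the wall-limited regime observed in [5].

#### 2. High thresholds

The uniform density has $V\le U(0)=2/L$ everywhere. For $P^*\ge2P^c$ it is therefore an inactive steady state. By Theorem 1, it coexists with an annular group once the noise is weak enough. This is consistent with the finding in [5] that a group can persist at parameters where none forms from random initial data.

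## IV. Discussion and Conclusions

We have shown that the annulus reported in [5] is a property of exact steady states of the PDE. For $\alpha=\pi/2$ and weak translational noise, cohesive annular groups exist at every swimming speed and every threshold above $\frac\pi4P^c$. Up to and including the nominal threshold, they are the only radial steady states in this range. Their limiting radius is determined within a factor $\pi/2$ at every speed, and their full profile is explicit at large persistence length.

For the nominal values in [5] ($R_0=106\,\mu\mathrm m$ and $P^*=P^c$), Theorem 1 places the weak-noise radius between $53$ and $83.3\,\mu\mathrm m$. The remaining parameters give $\varepsilon\approx3\times10^{-4}$ and $\ell\approx0.26$. Theorems 1 and 2 cover this $\ell$. Our smallness condition on $\varepsilon$ is not explicit, however, so they do not certify this particular noise level. Theorem 3 takes $\varepsilon\to0$ first and then $\ell\to\infty$. It describes mostly inactive groups and is not a fit to the simulations in [5], where the interior is active.

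The results concern radial steady states of point particles in a disc. We have not proved uniqueness at fixed parameters, dynamical stability, or convergence of the agent-based model. Other vision angles also remain open, because Lemma 1(a) uses $\alpha=\pi/2$. The constant chord integral of the conducting disc does give a tangentially looking particle the perception $\alpha N/2R$ for every $\alpha$. We therefore conjecture that the same profile, with $R=\alpha N/2P^*$, arises for other vision angles.
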